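\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\ensuremath{\mathrm{G}_2}}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{The Yukawa coupling of a \G-manifold: \\
a short proof of the superpotential formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karigiannis and Leung proved that the Yukawa coupling on the moduli space
of an irreducible compact \G-manifold is half the third derivative of the
superpotential, which is three times the volume. We give a short proof that
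uses only the \emph{first} variation of the volume form, Stokes' theorem,
and a count of triples of indices. The same count yields Hitchin's metric.
\end{abstract}

\section{Introduction} \label{introsec}

The torsion-free \G-structures on a compact manifold $M^7$ have a smooth
moduli space $\mathcal M$, with flat coordinates given by the cohomology
class of the $3$-form. This space carries a \emph{superpotential}
$f = 3 \, \mathrm{Vol}(M)$, whose Hessian is Hitchin's metric~\cite{Hi},
and a cubic tensor $\mathcal Y$, the \emph{Yukawa coupling} of Lee and
Leung~\cite{LL}. The result that Karigiannis and Leung single out as their
main one~\cite[Theorem 3.10]{KL} is that for irreducible $M$
\begin{equation} \label{introeq}
\mathcal Y (\eta_i, \eta_j, \eta_k) = \frac{1}{2} \,
\frac{\partial^3 f}{\partial x^i \partial x^j \partial x^k} .
\end{equation}

This formula has been approached in several ways. In the physics literature,
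de Boer, Naqvi and Shomer~\cite{BNS} obtained it, in their own
normalization, by expanding in tensor contractions. The proof in~\cite{KL}
computes the Hessian of $f$ from the variation of the dual $4$-form, passes
to $-\log f$, differentiates again, applies a cubic contraction lemma, and
ends by checking four cases. Grigorian and Yau~\cite{GY} expand the dual
$4$-form to fourth order. Langlais~\cite[\S\S 2--3]{La} gives an efficient
treatment of $-\log f$ in which the action of endomorphisms on forms
replaces much of the index notation; it also begins by computing the
Hessian, and then differentiates it. Recently Grigorian~\cite[\S 2.4]{Gr}
has revisited the pointwise statement, that on traceless tensors the Yukawa
integrand is a third variation of the volume form. (Our comparison
with~\cite{Gr} is of statements only, and we claim no priority for the
pointwise statement.)

In this paper we prove~\eqref{introeq} without computing the Hessian first.
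We compare a curve in $\mathcal M$ with the curve $(1+th)^* \ph$, whose
volume form is a determinant. The two curves agree to first order, so a
\emph{linear} approximation relates their volumes up to an error $O(t^4)$.
No formula for the variation of the metric, the Hodge star or the dual
$4$-form is needed. There is no logarithm, and no splitting into trace and
traceless parts. In place of the contraction identities we use only that
the cross product of two orthonormal vectors has length one.

In Section~\ref{reviewsec} we fix notation and derive the first variation
of the volume form.

In Section~\ref{modulisec} we recall Joyce's description of $\mathcal M$,
which is our only analytic input. Section~\ref{yukawasec} contains the
theorem and its proof, and Section~\ref{metricsec} reads off the relations
between $\mathcal Y$ and Hitchin's metric.

Finally, in Section~\ref{conclusionsec} we comment on how far the argument
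extends.

\section{Background on \G-structures} \label{reviewsec}

General references for this section are~\cite{Br} and~\cite[Chapter 10]{J2}.

Throughout, $M^7$ is compact, connected and without boundary. A $3$-form
$\sigma$ is \emph{positive}, or a \G-structure, if at each point it is
isomorphic to the form $\langle uv, w \rangle$ on the imaginary octonions.
At each point the positive forms make up an open orbit of
$\mathrm{GL}(7, \R)$. A positive form determines a metric $g_{\sigma}$, a
volume form $\vol_{\sigma}$, and a $4$-form
$\Theta(\sigma) = \ast_{\sigma} \sigma$. These depend pointwise, smoothly
and naturally on $\sigma$. In particular, if $A$ is an
orientation-preserving automorphism of the vector bundle $TM$, then
\begin{equation} \label{naturaleq}
\vol_{A^* \sigma} = (\det A) \, \vol_{\sigma}, \qquad \qquad
\Theta(A^* \sigma) = A^* \Theta(\sigma).
\end{equation}
The structure $\sigma$ is \emph{torsion-free} if $\sigma$ and
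$\Theta(\sigma)$ are both closed.

The product of two orthonormal imaginary octonions is an imaginary octonion
of length one. Hence in \emph{every} $g_{\sigma}$-orthonormal basis
$e_1, \ldots, e_7$ we have
\begin{equation} \label{uniteq}
\sum_{c=1}^7 \sigma(e_a, e_b, e_c)^2 = 1 \qquad \text{whenever } a \neq b.
\end{equation}

For an endomorphism $k$ of $TM$, we put
\begin{equation} \label{actioneq}
k \cdot \sigma = \left. \frac{d}{dt} \right|_{t=0} (1 + tk)^* \sigma
= \sum_{a=1}^7 e^a \wedge (k e_a \hk \sigma).
\end{equation}
The map $h \mapsto h \cdot \sigma$ is an isomorphism from self-adjoint
endomorphisms, which we identify with symmetric $2$-tensors, onto
$\Omega^3_1 \oplus \Omega^3_{27}$. The traceless ones correspond to
$\Omega^3_{27}$. This is the correspondence used in~\cite{KL}, with the same
normalization.

The following formula is well known~\cite{Br, Hi}. We include its proof.

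\begin{lemma} \label{firstlemma}
At each point of $M$, the derivative of the map
$\sigma \mapsto 3 \, \vol_{\sigma}$ in the direction of a $3$-form $\xi$ is
$\xi \wedge \Theta(\sigma)$.
\end{lemma}
\begin{proof}
Summing~\eqref{uniteq} over $b \neq a$ shows that $|u \hk \sigma|^2 = 3$ for
every unit vector $u$, so
$\langle u \hk \sigma, v \hk \sigma \rangle = 3 \, g_{\sigma}(u,v)$. As the
orbit of $\sigma$ is open, $\xi = k \cdot \sigma$ for some $k$.
By~\eqref{naturaleq} the derivative in question is
$3 \tr(k) \, \vol_{\sigma}$, and by~\eqref{actioneq}
\begin{equation*}
\xi \wedge \Theta(\sigma) = \sum_{a=1}^7
\langle k e_a \hk \sigma, e_a \hk \sigma \rangle \, \vol_{\sigma}
= 3 \tr(k) \, \vol_{\sigma}. \qedhere
\end{equation*}
\end{proof}

From now on $\ph$ is a fixed torsion-free \G-structure, with metric $g$,
volume form $\vol$, and $\psi = \Theta(\ph)$. We identify cohomology classes
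with their $g$-harmonic representatives, and write $\mathcal H$ for the
space of harmonic $3$-forms lying in $\Omega^3_1 \oplus \Omega^3_{27}$. If
$b_1(M) = 0$, then $\mathcal H = H^3(M, \R)$; see~\cite[\S 10.2]{J2}. This
holds in particular when $M$ is \emph{irreducible}, meaning that its
holonomy is all of \G. Estimates $O(t^m)$ for forms are uniform on $M$.

\section{The superpotential and its derivatives} \label{mainsec}

\subsection{The moduli space} \label{modulisec}

Let $\mathcal M$ be the space of torsion-free \G-structures modulo
diffeomorphisms isotopic to the identity.

\begin{thm}[Joyce~\cite{J1, J2}] \label{joycethm}
The space $\mathcal M$ is a smooth manifold, and taking the cohomology class
is a local diffeomorphism $\mathcal M \to H^3(M, \R)$. Near $\ph$, the
points of $\mathcal M$ are represented by a smooth family of torsion-free
structures whose tangent space at $\ph$ is the space of harmonic $3$-forms.
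Thus for each harmonic $3$-form $\eta$ there is a smooth curve $\ph_t$ of
torsion-free \G-structures, defined for small $t$, with
\begin{equation} \label{curveeq}
[\ph_t] = [\ph] + t [\eta], \qquad \qquad \ph_t = \ph + t \eta + O(t^2).
\end{equation}
\end{thm}

This is~\cite[Theorem C]{J1}, with the family constructed in its proof.
See also~\cite[\S 10.4]{J2}, and~\cite[\S 2.3]{La}, where such a family is
called an adapted section. A basis $\eta_0, \ldots, \eta_n$ of $H^3(M, \R)$
gives \emph{flat coordinates} $x^0, \ldots, x^n$ on $\mathcal M$, in which
the curves~\eqref{curveeq} are straight lines.

\begin{defn} \label{potentialdefn}
The \emph{superpotential} is the smooth function on $\mathcal M$ given by
\begin{equation*}
f(\sigma) = 3 \int_M \vol_{\sigma}.
\end{equation*}
We write $D^m f$ for its $m$-th derivative at $\ph$ in flat coordinates.
\end{defn}

\subsection{The Yukawa coupling as a third derivative} \label{yukawasec}

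\begin{defn} \label{yukawadefn}
For symmetric tensors $h_1, h_2, h_3$ set
\begin{equation*}
Y(h_1, h_2, h_3) = h_1^{a \alpha} h_2^{b \beta} h_3^{c \gamma} \,
\ph_{abc} \, \ph_{\alpha \beta \gamma},
\end{equation*}
summing over repeated indices. The \emph{Yukawa coupling} is the symmetric
trilinear form on $\mathcal H$ given by
\begin{equation*}
\mathcal Y (h_1 \cdot \ph, \, h_2 \cdot \ph, \, h_3 \cdot \ph)
= \int_M Y(h_1, h_2, h_3) \, \vol .
\end{equation*}
\end{defn}

\begin{thm} \label{yukawathm}
On any compact \G-manifold, $D^3 f = 2 \, \mathcal Y$ as trilinear forms on
$\mathcal H$. In particular, if $M$ is irreducible,
then~\eqref{introeq} holds for all $i, j, k = 0, \ldots, n$ at every point
of $\mathcal M$.
\end{thm}

The proof consists of two lemmas. Fix $\eta = h \cdot \ph \in \mathcal H$
and a curve $\ph_t$ as in~\eqref{curveeq}, and put
\begin{equation*}
A_t = 1 + t h, \qquad \qquad R_t = A_t^* \ph - \ph - t \eta.
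\end{equation*}
The first lemma replaces $f(\ph_t)$ by a polynomial in $t$, and the second
finds its coefficients.

\begin{lemma} \label{linearlemma}
We have
\begin{equation*}
f(\ph_t) = \int_M \big( 3 \det(A_t) \, \vol - R_t \wedge A_t^* \psi \big)
+ O(t^4).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\sigma_t = A_t^* \ph$. By~\eqref{actioneq} and~\eqref{curveeq}, both
$R_t$ and $\sigma_t - \ph_t$ are $O(t^2)$. Taylor's theorem at $\ph_t$, with
quadratic remainder, and Lemma~\ref{firstlemma} therefore give
\begin{equation*}
3 \, \vol_{\sigma_t} = 3 \, \vol_{\ph_t}
+ (\sigma_t - \ph_t) \wedge \Theta(\ph_t) + O(t^4).
\end{equation*}
The error is uniform because for small $t$ the segments from $\ph_t$ to
$\sigma_t$ stay in a compact subset of the bundle of positive forms. Now
integrate. Since $\Theta(\ph_t)$ is closed and $\ph_t - \ph - t \eta$ is
exact, Stokes' theorem lets us replace $\sigma_t - \ph_t$ by $R_t$. Since
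$R_t$ and $\Theta(\ph_t) - \Theta(\sigma_t)$ are both $O(t^2)$, we may then
replace $\Theta(\ph_t)$ by $\Theta(\sigma_t)$. Thus
\begin{equation*}
3 \int_M \vol_{\sigma_t} = f(\ph_t)
+ \int_M R_t \wedge \Theta(\sigma_t) + O(t^4),
\end{equation*}
which by~\eqref{naturaleq} is the assertion.
\end{proof}

\begin{lemma} \label{countlemma}
Modulo $t^4$, the polynomial $3 \det(A_t) \, \vol - R_t \wedge A_t^* \psi$
equals
\begin{equation} \label{expansioneq}
\Big( 3 + 3 t \tr h + t^2 \big( (\tr h)^2 - \tr (h^2) \big)
+ \frac{t^3}{3} \, Y(h,h,h) \Big) \, \vol .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to work at one point. Choose any orthonormal basis with
$h e_a = \lambda_a e_a$; it need not put $\ph$ in standard form. For
$S \subseteq \{1, \ldots, 7\}$ let $\lambda_S = \prod_{a \in S} \lambda_a$,
so that $\det A_t = \sum_S t^{|S|} \lambda_S$. With $T$ running over the
$3$-element subsets, write $\ph = \sum_T \ph_T \, e^T$ and
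$\psi = \sum_T \ph_T \, {\ast e^T}$.

The map $A_t^*$ multiplies $e^T$ by $\sum_{I \subseteq T} t^{|I|} \lambda_I$,
and passing from $A_t^* \ph$ to $R_t$ deletes the terms with $|I| \leq 1$.
It multiplies $\ast e^T$ by $\sum_{J \cap T = \emptyset} t^{|J|} \lambda_J$.
Taking the wedge product and setting $S = I \cup J$, we find
\begin{equation} \label{sumeq}
3 \det(A_t) \, \vol - R_t \wedge A_t^* \psi
= \sum_S (3 - m_S) \, t^{|S|} \lambda_S \, \vol,
\qquad m_S = \sum_{T : \, |T \cap S| \geq 2} \ph_T^2 .
\end{equation}
Clearly $m_S = 0$ if $|S| \leq 1$, and $m_S = 1$ if $|S| = 2$
by~\eqref{uniteq}. If $|S| = 3$, add up~\eqref{uniteq} over the three pairs
in $S$. This counts each $T$ with $|T \cap S| = 2$ once and $T = S$ three
times, so $3 = m_S + 2 \ph_S^2$. Hence the coefficients of $1, t, t^2, t^3$
in~\eqref{sumeq} are $\vol$ times
\begin{equation*}
3, \qquad 3 \sum_a \lambda_a, \qquad 2 \sum_{a<b} \lambda_a \lambda_b,
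\qquad 2 \sum_{a<b<c} \lambda_a \lambda_b \lambda_c \, \ph_{abc}^2 .
\end{equation*}
These agree with~\eqref{expansioneq}, as
$Y(h,h,h) = 6 \sum_{a<b<c} \lambda_a \lambda_b \lambda_c \, \ph_{abc}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yukawathm}]
By the two lemmas, the coefficient of $t^3$ in the Taylor series of
$f(\ph_t)$ is $\frac{1}{3} \mathcal Y(\eta, \eta, \eta)$. As $\ph_t$ is a
straight line in flat coordinates, this coefficient is also
$\frac{1}{6} D^3 f(\eta, \eta, \eta)$. So the symmetric trilinear forms
$D^3 f$ and $2 \, \mathcal Y$ agree on the diagonal of $\mathcal H$, and
hence are equal. In the irreducible case $\mathcal H = H^3(M, \R)$ at every
point of $\mathcal M$.
\end{proof}

\begin{rmk} \label{creditrmk}
Both lemmas adapt familiar ideas. Lemma~\ref{linearlemma} is an instance of
Wigner's ``$2n+1$ rule'' from perturbation theory: a critical point known to
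first order determines the critical value to third order. The variational
principle here is Hitchin's~\cite{Hi}, that a torsion-free structure is a
critical point of the volume in its cohomology class. In
Lemma~\ref{countlemma}, equation~\eqref{uniteq} says that the numbers
$\ph_T^2$ form a weighted Steiner triple system, and $m_S$ is found by the
usual double count for such systems.
\end{rmk}

\begin{rmk} \label{pointwisermk}
Applying Lemma~\ref{firstlemma} at $A_t^* \ph$ to
$\ph + t \eta = A_t^* \ph - R_t$ shows that~\eqref{expansioneq} is also the
third-order Taylor polynomial of $3 \, \vol_{\ph + t \eta}$, for any
symmetric $h$. This gives a check on the constants. If $h$ is the orthogonal
projection onto an associative $3$-plane, then $\ph + t\eta = B^* \ph$, where
$B$ scales that plane by $p$ and its complement by $q$, with $p^3 = 1 + 3t$
and $p q^2 = 1 + t$. Thus
\begin{equation*}
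3 \det B = 3 (1 + 3t)^{1/3} (1+t)^2 = 3 + 9t + 6t^2 + 2t^3 + O(t^4),
\end{equation*}
in agreement with $\tr h = \tr(h^2) = 3$ and $Y(h,h,h) = 6$.
\end{rmk}

\subsection{Hitchin's metric} \label{metricsec}

The lower coefficients of~\eqref{expansioneq} recover the Hessian
$\mathcal G = D^2 f$, and with it~\cite[Proposition 3.9]{KL}.

\begin{cor} \label{metriccor}
For $\eta_1 = h_1 \cdot \ph$ and $\eta_2 = h_2 \cdot \ph$ in $\mathcal H$,
\begin{equation} \label{metriceq}
\mathcal G(\eta_1, \eta_2)
= 2 \int_M \big( \tr(h_1) \tr(h_2) - \tr(h_1 h_2) \big) \, \vol
= 6 \, \mathcal Y(\ph, \eta_1, \eta_2).
\end{equation}
In particular $\mathcal Y(\ph, \ph, \ph) = \frac{14}{27} f(\ph)$, and
$\mathcal Y(\ph, \ph, \eta) = 0$ for $\eta \in H^3_{27}$. If $M$ is
irreducible, then $\mathcal G$ has signature $(1, b_3 - 1)$.
\end{cor}
\begin{proof}
The first equality is the polarization of the coefficient of $t^2$ in
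$f(\ph_t)$. By~\eqref{naturaleq}, $f$ is homogeneous of degree $\frac{7}{3}$
in the flat coordinates, so its Hessian is homogeneous of degree
$\frac{1}{3}$. Euler's identity gives
$D^3 f(\ph, \cdot, \cdot) = \frac{1}{3} \mathcal G$, and the second equality
follows from Theorem~\ref{yukawathm}. Finally, $\ph$ corresponds to
$h = \frac{1}{3} g$ and $H^3_{27}$ to traceless tensors. So
by~\eqref{metriceq}, $\mathcal G(\ph, \ph) = \frac{28}{9} f(\ph)$, while
$H^3_{27}$ is $\mathcal G$-orthogonal to $\ph$ and negative definite. Since
$\mathcal H = \R \ph \oplus H^3_{27}$, the remaining claims follow.
\end{proof}

\begin{rmk} \label{logrmk}
The coefficient of $t$ shows that $Df$ vanishes on $H^3_{27}$. On that
subspace we therefore have $D^3 (-\log f) = -2 \, \mathcal Y / f$. Up to
normalization, this is the logarithmic form of the theorem found
in~\cite{GY, La}.
\end{rmk}

\section{Conclusion} \label{conclusionsec}

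Irreducibility was used only to know that every harmonic $3$-form comes from
a symmetric tensor, which is also what Definition~\ref{yukawadefn} requires.
When $b_1(M) > 0$ there are further directions $H^3_7$, on which
$\mathcal Y$ has not been defined. Lemma~\ref{linearlemma} holds for these
too, since its proof does not use that $h$ is self-adjoint, but the
diagonalization in Lemma~\ref{countlemma} is no longer available.

The method stops at third order. The errors discarded in
Lemma~\ref{linearlemma} involve the second derivative of the curve $\ph_t$,
which is found by solving a differential equation on $M$. Correspondingly,
the formula for the fourth derivative in~\cite{La} contains terms that record
the variation of the harmonic forms.

\end{document}
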